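\documentclass[reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}
\title[Root systems and a non-cyclotomic Higman problem]{Root systems and
Higman's problem for non-cyclotomic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higman bounded the class of a nilpotent group with a fixed-point-free
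automorphism of prime order, and finding the best such bound is a long-standing
problem.  Moens, and Burde and Moens, extended his theorem to automorphisms that
satisfy an arbitrary irreducible polynomial of degree $d$.  Away from finitely
many primes, they bound the class by $d^{2^d}$.

We find the best bound for all polynomials other than the cyclotomic ones.  The
class is at most $\max(29, 2r-3)$, where $r$ is the largest integer with
$2r(r-1) \leq d$, and so it is at most $\max(29, \sqrt{2d})$.  For every
$d \geq 240$, the first of these values is attained by a polynomial of degree at
most $d$.  The extremal examples come from the root systems $D_r$ and $E_8$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the extent to which an automorphism can limit the nilpotency
class of a group or a Lie ring.  The model result is Higman's theorem
\cite{Hig57} that a nilpotent group with a fixed-point-free automorphism $\alpha$
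of prime order $p$ has class bounded in terms of $p$.  Kreknin and Kostrikin
\cite{KrKo63} gave an explicit bound, which is doubly exponential, and Higman's
problem is to find the best one.  When the group is finite, every element $g$
satisfies
\[
g\, \alpha(g) \cdots \alpha^{p-1}(g) = 1,
\]
so one can view Higman's theorem as a statement about the cyclotomic polynomial
$1 + x + \cdots + x^{p-1}$.  It is now known that every irreducible polynomial
has a theorem of this kind, and hence its own version of Higman's problem.  We
will show that, once the cyclotomic polynomials are set aside, the problem has an
exact answer in terms of the degree.

We first explain what it means for an automorphism of a non-abelian group to
satisfy a polynomial.  The following is a restatement of
\cite[Definitions 1.1.1 and 1.1.3]{BuMo26}.

\begin{definition}
Let $\alpha$ be an automorphism of a group $G$.  A polynomial
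$f = \sum_i c_i x^i \in \Z[x]$ is an \emph{identity} of $\alpha$ if there is a
group word $w(y_0, y_1, \ldots)$, with exponent sum $c_i$ in $y_i$ for each $i$,
such that
\[
w(g, \alpha(g), \alpha^2(g), \ldots) = 1 \quad \mbox{for all $g \in G$}.
\]
The identity is \emph{ordered} if we can take $w = y_0^{c_0} y_1^{c_1} \cdots$.
\end{definition}

Now let $f \in \Z[x]$ be irreducible of degree $d \geq 1$.  Burde and Moens
\cite[Corollary 1.0.1 and Theorem 1.2.2]{BuMo26} show that there is a non-zero
integer $\iota_f$ with the following property.  Suppose that a finite group of
order coprime to $\iota_f$ has a fixed-point-free automorphism with identity $f$,
and that either the identity is ordered or $f$ is not a polynomial in $x^k$ for
any $k \geq 2$.  Then the group is nilpotent.  For the class, again away from
finitely many primes, they obtain the bound $d^{2^d}$; see
\cite[Corollary 1.0.1 and Theorem 1.2.4]{BuMo26} and the earlier paper
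\cite{Moe18}.  They also give refinements, among them an optimal bound for almost
all $f$.  Our interest is in the worst case for a given degree.

We will call $f$ \emph{non-cyclotomic} if its roots are neither zero nor roots of
unity.  The class can be large even for such polynomials.

\begin{example}\label{exa:typea}
Let $q_1, \ldots, q_n$ be the conjugates of an algebraic number, and suppose that
they are multiplicatively independent and have Galois group $S_n$.  The quotients
$q_i/q_j$ with $i \neq j$ are then the roots of an irreducible non-cyclotomic
polynomial $f$ of degree $d = n(n-1)$.  Conjugation by
$\mathrm{diag}(q_1, \ldots, q_n)$ is an automorphism $\varphi$ of the Lie algebra
of strictly upper triangular matrices, and $f(\varphi) = 0$.  The class is $n-1$,
which is about $\sqrt{d}$.
\end{example}

The eigenvalues in this example multiply in the way that the roots of type
$A_{n-1}$ add.  A root system is in fact always present, and the setting in which
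it becomes visible is the following one.

\begin{definition}
Let $V$ be a Euclidean space, and let $X \subset V$ be a finite set with
$\ip{x}{x} = 2$ for all $x \in X$.  A Lie ring $L$ is \emph{spherically graded}
by $X$ if
\[
L = \bigoplus_{x \in X} L_x \quad \mbox{and} \quad [L_x, L_y] \subseteq L_{x+y},
\]
where $L_z = 0$ for $z \notin X$.  We say that $X$ is \emph{transitive} if it is
an orbit of a group of orthogonal transformations of $V$.
\end{definition}

If $a$ is a non-zero element of $L_x$, we call $a$ \emph{homogeneous} and we
call $\bar{a} = x$ its \emph{weight}.  Nothing is assumed about the angles
between the vectors of $X$.

\begin{definition}
For $d \geq 1$, let $r(d)$ be the largest integer $r$ with $2r(r-1) \leq d$, and
set
\[
C(d) = \max(29,\ 2r(d) - 3).
\]
\end{definition}

Thus $C(d) = 29$ for $d < 544$, while
$\sqrt{2d+1} - 4 < C(d) \leq \sqrt{2d+1} - 2$ for $d \geq 544$.  Our first two
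results concern spherical gradings.

\begin{theorem}\label{thm:roots}
Let $a_1, \ldots, a_m$ be homogeneous elements of a spherically graded Lie ring
with $[a_1, \ldots, a_m] \neq 0$.  Then their weights generate the root lattice
of an irreducible root system of type $A$, $D$ or $E$, and $m$ is less than the
Coxeter number of this root system.
\end{theorem}

\begin{theorem}\label{thm:transitive}
A Lie ring that is spherically graded by a transitive set $X$ is nilpotent of
class at most $C(|X|)$.
\end{theorem}

The next two give the promised answer.

\begin{theorem}\label{thm:upper}
Let $f \in \Z[x]$ be irreducible and non-cyclotomic, of degree at most $d$.
There is a positive integer $N_f$ for which the following hold.
\begin{enumerate}
\item[(i)] Let $L$ be a Lie ring with an automorphism $\varphi$ such that
$f(\varphi) = 0$.  If $L$ has no additive $p$-torsion for the primes $p$ dividing
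$N_f$, then $L$ is nilpotent of class at most $C(d)$.
\item[(ii)] Let $G$ be a nilpotent group with an automorphism that has $f$ as an
identity.  If $G$ has no $p$-torsion for the primes $p$ dividing $N_f$, then $G$
has class at most $C(d)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lower}
For every $d \geq 240$ there is an irreducible non-cyclotomic $f \in \Z[x]$ of
degree at most $d$, not a polynomial in $x^k$ for any $k \geq 2$, with the
following properties.
\begin{enumerate}
\item[(i)] Some complex Lie algebra of class $C(d)$ has an automorphism $\varphi$
with $f(\varphi) = 0$.
\item[(ii)] For infinitely many primes $p$, some finite $p$-group of class $C(d)$
has a fixed-point-free automorphism with identity $f$.
\end{enumerate}
\end{theorem}

The nilpotency theorem of Burde and Moens lets us apply Theorem \ref{thm:upper}
to finite groups that are not assumed to be nilpotent.

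\begin{corollary}
Let $f \in \Z[x]$ be irreducible and non-cyclotomic of degree $d$.  Let $G$ be a
finite group of order coprime to $\iota_f N_f$ that has a fixed-point-free
automorphism with identity $f$.  If the identity is ordered, or if $f$ is not a
polynomial in $x^k$ for any $k \geq 2$, then $G$ is nilpotent of class at most
$C(d)$.
\end{corollary}

\begin{remark}
Several of our tools have precedents.  Weights lying on a circle occur in the
work of Burde and Moens \cite{BuMo12} on periodic derivations, where they lead to
hexagonal gradings and to class at most $2$; this corresponds to the planar case
of Theorem \ref{thm:roots}.  Studying multiplicative relations between conjugates
through the Galois module that they generate is a familiar technique, for which
we refer to \cite{Dix97, Smy86}.  The strategy of placing a configuration of
vectors inside a root system, and then separating types $A$ and $D$ from the
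exceptional types, is that of Cameron, Goethals, Seidel and Shult \cite{CGSS76}.
\end{remark}

\begin{remark}
Two questions are not settled here.  Our method says nothing about cyclotomic
polynomials, and so nothing about Higman's original problem.  Also, although the
bound $29$ is valid for $d < 240$, we do not determine the best bound in that
range.  Remark \ref{rem:small} gives a better estimate for small $d$.
\end{remark}

Theorems \ref{thm:roots}, \ref{thm:transitive}, \ref{thm:upper} and
\ref{thm:lower} are proved in that order, with one section devoted to each.

We end the introduction with some conventions.  Long brackets are left-normed, so
that $[a_1, \ldots, a_m] = [[a_1, \ldots, a_{m-1}], a_m]$.  Given a list of $m$
homogeneous elements, called \emph{letters}, a \emph{commutator of length $m$} is
any bracketing of them, in any order, that uses each entry of the list once.
Equations between commutators refer to their values in $L$.  The roots of a root
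system always have squared length $2$.  The Coxeter numbers $h$ of $A_n$, $D_n$,
$E_6$, $E_7$ and $E_8$ are $n+1$, $2n-2$, $12$, $18$ and $30$ respectively.


\section{A non-zero commutator generates a root system}

In this section $L$ is spherically graded by $X$, and we prove Theorem
\ref{thm:roots}.  Everything rests on one observation.  If $a$ and $b$ are
homogeneous and $[a,b] \neq 0$, then $\bar{a} + \bar{b}$ has squared length $2$,
and so
\begin{equation}\label{equ:angle}
\ip{\bar{a}}{\bar{b}} = -1 \quad \mbox{and} \quad
\ip{\bar{a}}{\bar{a} + \bar{b}} = 1 .
\end{equation}
As a result, at most two terms of the Jacobi identity can be non-zero.

\begin{lemma}\label{lem:flip}
Let $a$, $b$, $c$ and $e$ be homogeneous elements of $L$.
\begin{enumerate}
\item[(i)] If $[[a,b],c] \neq 0$, then one of $\ip{\bar{a}}{\bar{c}}$ and
$\ip{\bar{b}}{\bar{c}}$ is $0$ and the other is $-1$.  When
$\ip{\bar{a}}{\bar{c}} = 0$, we have $[[a,b],c] = [a,[b,c]]$.
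\item[(ii)] If $[[a,b],[c,e]] \neq 0$, then $\bar{b} + \bar{c} \neq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $[[a,b],c] = [a,[b,c]] - [b,[a,c]]$, at least one of $[a,c]$ and
$[b,c]$ is non-zero.  Hence one of the two inner products is $-1$.  Their sum is
$\ip{\bar{a}+\bar{b}}{\bar{c}} = -1$, so the other is $0$.  If
$\ip{\bar{a}}{\bar{c}} = 0$, then $[a,c] = 0$ by \eqref{equ:angle}.

(ii) Suppose that $\bar{c} = -\bar{b}$.  Then $\ip{\bar{a}}{\bar{c}} = 1$ and
$\ip{\bar{b}}{\bar{c}} = -2$, so $c$ commutes with $a$ and $b$.  It follows that
\[
[[a,b],[c,e]] = [c,[[a,b],e]],
\]
and thus $[[a,b],e] \neq 0$.  But
$\ip{\bar{b}}{\bar{e}} = -\ip{\bar{c}}{\bar{e}} = 1$, which contradicts (i).
\end{proof}

Part (i) allows a non-zero commutator to be rebracketed in many ways.  We keep
track of the weights that can appear in the outermost bracket.

\begin{definition}
Let $u$ be a non-zero commutator.  A \emph{splitting} of $u$ is an equation
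$u = \pm[v,w]$, where $v$ and $w$ are commutators whose lists of letters
partition that of $u$.  Let $S(u)$ be the set of weights $\bar{v}$ that occur in
splittings of $u$.
\end{definition}

The set $S(u)$ is contained in $X$ and is stable under $x \mapsto \bar{u} - x$.
By \eqref{equ:angle}, every $x \in S(u)$ satisfies $\ip{x}{\bar{u}} = 1$.

\begin{proposition}\label{pro:splittings}
Let $u$ be a non-zero commutator of length $m$.
\begin{enumerate}
\item[(i)] We have $|S(u)| \geq 2(m-1)$.
\item[(ii)] For every splitting $u = \pm[v,w]$, there are at least $m-2$ elements
$x \in S(u)$ such that $\ip{x}{\bar{v}} = 1$ and $\bar{v} - x \in X \cup -X$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $m$, there being nothing to prove when $m = 1$.  Let
$u = \pm[v,w]$ be a splitting, where $v$ has length $k$ and $w$ has length $m-k$.
Set
\[
P = \{x \in S(v) \mid \ip{x}{\bar{w}} = 0\}, \qquad
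P' = \{y \in S(w) \mid \ip{y}{\bar{v}} = 0\}.
\]
By Lemma \ref{lem:flip}(i), for each $x \in S(v)$ exactly one of $x$ and
$\bar{v} - x$ lies in $P$.  The induction hypothesis therefore gives
$|P| \geq k-1$.  If $x \in P$, choose a splitting $v = \pm[a,b]$ with
$\bar{a} = x$.  The same lemma shows that $u = \pm[a,[b,w]]$, and so
$P \subseteq S(u)$.  In the same way, $|P'| \geq m-k-1$ and $P' \subseteq S(u)$.

We claim that $P$ and $\bar{u} - P'$ are disjoint.  Otherwise there would be
splittings $v = \pm[a,b]$ and $w = \pm[c,e]$ with $\bar{a} + \bar{e} = \bar{u}$.
Then $\bar{b} + \bar{c} = 0$ and $u = \pm[[a,b],[c,e]]$, contrary to Lemma
\ref{lem:flip}(ii).  Hence
\[
T = P \cup (\bar{u} - P')
\]
is a subset of $S(u)$ with at least $m-2$ elements.  If $x \in P$, then
$\ip{x}{\bar{v}} = 1$ and $\bar{v} - x \in X$.  If $x = \bar{u} - y$ with
$y \in P'$, then $\ip{x}{\bar{v}} = 1 - 0 = 1$ and
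$\bar{v} - x = -(\bar{w} - y) \in -X$.  This proves (ii).

Finally, $S(u)$ contains $\{\bar{v}\}$, $T$, $\bar{u} - T$ and $\{\bar{w}\}$.
These four sets are disjoint, because their elements have inner products $2$,
$1$, $0$ and $-1$ respectively with $\bar{v}$.  Thus $|S(u)| \geq 2 + 2(m-2)$,
which is (i).
\end{proof}

It remains to control the angles between the letters themselves.

\begin{lemma}\label{lem:integral}
If $a_1, \ldots, a_m$ are homogeneous and $[a_1, \ldots, a_m] \neq 0$, then
$\ip{\bar{a}_i}{\bar{a}_j} \in \Z$ for all $i$ and $j$.
\end{lemma}

\begin{proof}
For $m \leq 3$, this follows from \eqref{equ:angle} and Lemma \ref{lem:flip}(i).
Let $m \geq 4$ and use induction.  After interchanging $a_1$ and $a_2$ if
necessary, we have $[a_1,a_2,a_3] = [a_1,[a_2,a_3]]$.  Therefore each of the
lists
\[
(a_1, \ldots, a_{m-1}), \qquad ([a_1,a_2], a_3, \ldots, a_m), \qquad
(a_1, [a_2,a_3], a_4, \ldots, a_m)
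\]
has $m-1$ entries and a non-zero left-normed bracket.  The first list deals with
all $i, j < m$.  The second shows that $\bar{a}_m$ has integer inner product with
$\bar{a}_1 + \bar{a}_2$ and with $\bar{a}_3, \ldots, \bar{a}_m$.  The third shows
that $\ip{\bar{a}_1}{\bar{a}_m} \in \Z$, and then
$\ip{\bar{a}_2}{\bar{a}_m} \in \Z$ as well.
\end{proof}

We will need two standard facts.  The first is Witt's theorem that a positive
definite integral lattice generated by vectors of squared length $2$ is an
orthogonal sum of root lattices of types $A$, $D$ and $E$, its vectors of squared
length $2$ being the roots \cite[\S 1.4]{Ebe13}.  The second is that, in an
irreducible root system of one of these types, exactly $4h-6$ roots are not
orthogonal to a given root \cite[Ch.~VI, \S 1.11]{Bou02}.  Hence exactly $2h-4$
roots have inner product $1$ with it.

\begin{proof}[Proof of Theorem \ref{thm:roots}]
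Let $u = [a_1, \ldots, a_m]$, and let $Q$ be the group generated by
$\bar{a}_1, \ldots, \bar{a}_m$.  By Lemma \ref{lem:integral}, all inner products
in $Q$ are integers.  In particular $Q$ is discrete, and Witt's theorem applies.
For $j \geq 2$ we have
$\ip{\bar{a}_1 + \cdots + \bar{a}_{j-1}}{\bar{a}_j} = -1$, so $\bar{a}_j$ is not
orthogonal to all of the earlier weights.  All the generators of $Q$ thus lie in
one summand, and the root system $\Phi$ of $Q$ is irreducible.  The elements of
$S(u)$ are roots in $\Phi$ having inner product $1$ with the root $\bar{u}$.
Proposition \ref{pro:splittings}(i) now gives $2(m-1) \leq 2h-4$, that is,
$m \leq h-1$.
\end{proof}


\section{A transitive set of weights is large}

Theorem \ref{thm:transitive} will be deduced from the following estimate.

\begin{proposition}\label{pro:large}
Let $L$ be spherically graded by a transitive set $X$, let $r \geq 17$, and let
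$m = 2r-4$.  If $[a_1, \ldots, a_m] \neq 0$ for some homogeneous
$a_1, \ldots, a_m$, then $|X| \geq 2r(r-1)$.
\end{proposition}

Indeed, take $r = \max(17, r(|X|) + 1)$, so that $|X| < 2r(r-1)$.  The
proposition shows that all left-normed brackets of $2r-4$ homogeneous elements
vanish.  Hence $L$ has class at most $2r - 5 = C(|X|)$, as asserted in Theorem
\ref{thm:transitive}.

For the rest of the section, we keep the hypotheses of Proposition
\ref{pro:large} and write $u = [a_1, \ldots, a_m]$.  We start by choosing
coordinates.  Since $m \geq 30$, the root system $\Phi$ of Theorem
\ref{thm:roots} has type $A$ or $D$.  Replacing $V$ by an orthogonal sum
$V \oplus \R$, which does not affect transitivity, we can find orthonormal
vectors $e_1, e_2, \ldots$ such that every root in $\Phi$ has the form
$\pm e_i \pm e_j$ with $i \neq j$.  By renumbering and changing signs, we may
assume that $\bar{u} = e_1 + e_2$.  Then
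\[
S(u) = \{e_1 + \epsilon \mid \epsilon \in E\} \cup
\{e_2 - \epsilon \mid \epsilon \in E\}
\]
for some set $E \subseteq \{\pm e_j \mid j \geq 3\}$.

Renumber once more so that the indices occurring in $E$ are $3, \ldots, n$.  Call
such an index $j$ \emph{double} if both $e_j$ and $-e_j$ lie in $E$, and
\emph{single} otherwise.  Let $s$ be the number of double indices.  By
Proposition \ref{pro:splittings}(i),
\begin{equation}\label{equ:sizeofe}
n - 2 + s = |E| \geq 2r - 5.
\end{equation}
As $s \leq n-2$, this forces $n \geq r$.  Set
\[
D = \{\pm e_i \pm e_j \mid 1 \leq i < j \leq n\}, \qquad
Y = D \cap (X \cup -X).
\]
Then $Y = -Y$, and $Y$ contains the $2 + 4|E|$ vectors
\begin{equation}\label{equ:firstvectors}
\pm(e_1 + e_2), \qquad \pm(e_1 + \epsilon), \qquad \pm(e_2 - \epsilon)
\qquad (\epsilon \in E).
\end{equation}
Part (ii) of Proposition \ref{pro:splittings} supplies many more.

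\begin{lemma}\label{lem:degrees}
For $3 \leq j \leq n$, let $\delta_j$ be the number of vectors in $Y$ of the form
$e_j \pm e_k$, with $3 \leq k \leq n$ and $k \neq j$.  Then $\delta_j \geq 2r-6$
if $j$ is single, and $\delta_j \geq 2r-7$ if $j$ is double.  Consequently,
\begin{equation}\label{equ:sizeofy}
|Y| \geq 2 + (n-2)(2r-2) + 3s.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\epsilon = \pm e_j$ in $E$, and a splitting $u = \pm[v,w]$ with
$\bar{v} = e_1 + \epsilon$.  There are at least $m - 2 = 2r-6$ elements
$x \in S(u)$ with $\ip{x}{\bar{v}} = 1$ and $\bar{v} - x \in X \cup -X$.  If such
an $x$ equals $e_2 - \eta$ with $\eta \in E$, then $\eta = -\epsilon$.  This
accounts for at most one $x$, and for none when $j$ is single.  Every other $x$
equals $e_1 + \eta$ with $\eta \in E$ orthogonal to $\epsilon$, and it yields the
vector $\bar{v} - x = \epsilon - \eta \in Y$.  Since $Y = -Y$, the bounds on
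$\delta_j$ follow.

A pair $\pm y$ in $Y$ supported on $\{j,k\} \subseteq \{3, \ldots, n\}$
contributes $1$ to each of $\delta_j$ and $\delta_k$.  Thus $Y$ has
$\sum_j \delta_j$ elements supported in $\{3, \ldots, n\}$.  Including the
vectors \eqref{equ:firstvectors}, we obtain
\[
|Y| \geq 2 + 4(n-2+s) + (n-2)(2r-6) - s,
\]
which is \eqref{equ:sizeofy}.
\end{proof}

So far, transitivity has played no part.  We will use it through the number
\[
q = \sum_{x \in X} \ip{x}{y}^2,
\]
which is the same for all $y \in X \cup -X$.  For comparison, any $x \in V$ of
squared length $2$ satisfies
\begin{equation}\label{equ:frame}
\sum_{y \in D} \ip{x}{y}^2 = 4(n-1) \sum_{i=1}^n \ip{x}{e_i}^2 \leq 8(n-1),
\end{equation}
with equality when $x \in D$.  Transitivity also implies that $X \cap -X$ is
either empty or all of $X$, and we treat the two cases separately.

\begin{proof}[Proof of Proposition \ref{pro:large} when $X \cap -X = \emptyset$]
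For $z \in X$, set
\[
A_1 = \{x \in X \mid z - x \in X\}, \qquad
A_2 = \{x \in X \mid z + x \in X\}, \qquad A_3 = z + A_2.
\]
By transitivity, the sizes of these subsets of $X$ do not depend on $z$.  Both
$|X||A_1|$ and $|X||A_2|$ count the solutions of $x + x' = x''$ in $X$, so the
three sets have the same size.  Taking $z = \bar{u}$ shows that this size is at
least $|S(u)| \geq 2(m-1)$.

The elements of $A_1$, $A_2$ and $A_3$ have inner products $1$, $-1$ and $1$
respectively with $z$.  Moreover, $A_1$ and $A_3$ are disjoint, since a common
element $x$ would give $z - x \in X \cap -X$.  Counting $z$ as well, we find that
\[
q \geq 4 + 6(m-1) = 12r - 26.
\]
Summing \eqref{equ:frame} over $x \in X$ gives $q|Y| \leq 8(n-1)|X|$.  Using
\eqref{equ:sizeofy} and $n \geq r$, we conclude that
\[
|X| \geq \frac{q(r-1)}{4} \cdot \frac{n-2}{n-1} \geq \frac{q(r-2)}{4}
\geq \frac{(6r-13)(r-2)}{2}.
\]
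The last expression exceeds $2r(r-1)$ by $(2r^2 - 21r + 26)/2$, which is positive
for $r \geq 17$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:large} when $X = -X$]
Now $Y \subseteq X$.  If $n \geq r+2$, then \eqref{equ:sizeofy} gives
$|Y| > 2r(r-1)$.  If $n = r+1$, then $s \geq r-4$ by \eqref{equ:sizeofe}, and
\eqref{equ:sizeofy} gives $|Y| \geq 2r(r-1) + r - 8$.  We may therefore assume
that $n = r$, so that $|D| = 2r(r-1)$.  By \eqref{equ:sizeofe}, at most one index
is single.

Let $Z = D \setminus Y$.  For each $j \geq 3$, there are exactly $2r-6$ vectors
$e_j \pm e_k$ with $3 \leq k \leq r$ and $k \neq j$.  By Lemma \ref{lem:degrees},
none of them lies in $Z$ if $j$ is single, and at most one does if $j$ is double.
In view of \eqref{equ:firstvectors}, we can write $Z = Z_1 \cup Z_2$, where
\begin{itemize}
\item $Z_1$ consists of pairs $\pm z$, each supported on two double indices, and
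different pairs have disjoint supports;
\item $Z_2 \subseteq \{\pm(e_1 - e_2), \pm(e_1 - \epsilon_0),
\pm(e_2 + \epsilon_0)\}$, where $\epsilon_0 \in E$ belongs to the single index.
The last four vectors are omitted if there is no single index.
\end{itemize}
In particular $|Z_1| \leq r-2$, and $Z_1$ is orthogonal to $Z_2$.  The sum
$\sum_{z' \in Z} \ip{z}{z'}^2$ equals $8$ for $z \in Z_1$, and is at most $12$
for $z \in Z_2$.  Therefore
\begin{equation}\label{equ:zz}
\sum_{z, z' \in Z} \ip{z}{z'}^2 \leq 8(r-2) + 72 < 16(r-1).
\end{equation}

Next, some $y_0 \in Y$ is orthogonal to all of $Z$.  If $Z_1$ contains a vector
$e_j \pm e_k$, take $y_0 = e_j \mp e_k$.  If $Z_1$ is empty, take any element of
$D$ supported on two double indices.  By the equality case of \eqref{equ:frame},
\[
q \geq \sum_{y \in Y} \ip{y}{y_0}^2 = \sum_{y \in D} \ip{y}{y_0}^2 = 8(r-1).
\]
We now sum \eqref{equ:frame} over $x \in X$, and apply its equality case to each
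$z \in Z$:
\begin{align*}
8(r-1)|X| & \geq q|Y| + \sum_{z \in Z} \sum_{x \in Y} \ip{x}{z}^2 \\
& \geq 8(r-1)|Y| + 8(r-1)|Z| - \sum_{z, z' \in Z} \ip{z}{z'}^2.
\end{align*}
By \eqref{equ:zz}, this gives $|X| > |D| - 2$.  Both $|X|$ and $|D|$ are even, so
$|X| \geq |D| = 2r(r-1)$.
\end{proof}

\begin{remark}\label{rem:small}
For any transitive $X$ and any non-zero commutator of length $m$, the sets
$\{z\}$, $A_1$ and $A_2$ above are disjoint, and so $|X| \geq 1 + 4(m-1)$.  Hence
$C(d)$ may be replaced by $\lfloor (d+3)/4 \rfloor$ in Theorems
\ref{thm:transitive} and \ref{thm:upper} whenever the latter is smaller.
\end{remark}


\section{The class is at most $C(d)$}

We turn to Theorem \ref{thm:upper}.  Let $\Lambda$ be the set of roots of $f$,
let $K$ be its splitting field, and let $\Gamma$ be the Galois group of $K$ over
$\Q$.  The next lemma is the only place where we need $f$ to be non-cyclotomic.

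\begin{lemma}\label{lem:galois}
Let $L = \bigoplus_{\lambda \in \Lambda} L_\lambda$ be a Lie ring with
$[L_\lambda, L_\mu] \subseteq L_{\lambda\mu}$, where $L_\nu = 0$ for
$\nu \notin \Lambda$.  Then $L$ is nilpotent of class at most $C(d)$.
\end{lemma}

\begin{proof}
Let $M$ be the subgroup of $K^\times$ generated by $\Lambda$, and let
$V = M \otimes_\Z \R$.  The finite group $\Gamma$ acts linearly on $V$, so it
preserves some inner product.  Let $X$ be the image of $\Lambda$ in $V$.  Since
$f$ is irreducible, $X$ is a single $\Gamma$-orbit.  Since the roots have
infinite multiplicative order, $0 \notin X$.  We can thus scale the inner product
so that $\ip{x}{x} = 2$ for all $x \in X$.

For $x \in X$, let $L_x$ be the sum of those $L_\lambda$ for which $\lambda$ maps
to $x$.  The map $M \to V$ turns products into sums, so $L$ is spherically graded
by the transitive set $X$.  As $|X| \leq d$ and $C$ is non-decreasing, Theorem
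\ref{thm:transitive} completes the proof.
\end{proof}

To produce such a grading, we extend scalars and split into eigenspaces, as in
\cite{Hig57, Moe18, BuMo26}.  Let $\mathcal{O}$ be the ring of integers of $K$.
Choose $N = N_f$ so that the following finitely many elements of $K^\times$ are
units of $A = \mathcal{O}[1/N]$: the leading coefficient of $f$, the elements of
$\Lambda$, and all non-zero elements of the form $\lambda - \mu$ or
$\lambda\mu - \nu$ with $\lambda, \mu, \nu \in \Lambda$.

\begin{lemma}\label{lem:torsion}
Let $L$ be a Lie ring with an automorphism $\varphi$ such that $f(\varphi) = 0$.
Then every left-normed bracket of more than $C(d)$ elements of $L$ is annihilated
by a power of $N$.
\end{lemma}

\begin{proof}
On $\widetilde{L} = L \otimes_\Z A$ we have
$\prod_{\lambda \in \Lambda} (\varphi - \lambda) = 0$.  Because differences of
distinct roots are units, $\widetilde{L}$ is the direct sum of the submodules
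$\widetilde{L}_\lambda = \ker(\varphi - \lambda)$.  The automorphism $\varphi$
acts on $[\widetilde{L}_\lambda, \widetilde{L}_\mu]$ as multiplication by
$\lambda\mu$.  So this bracket lies in $\widetilde{L}_{\lambda\mu}$ if
$\lambda\mu \in \Lambda$.  Otherwise it is annihilated by the unit
$\prod_{\nu \in \Lambda} (\lambda\mu - \nu)$, and it vanishes.  By Lemma
\ref{lem:galois}, $\widetilde{L}$ has class at most $C(d)$.  Since $A$ is a
non-zero free $\Z[1/N]$-module, the kernel of $L \to \widetilde{L}$ consists of
the elements annihilated by a power of $N$.
\end{proof}

Part (i) of Theorem \ref{thm:upper} follows at once.  For part (ii), let $G$ have
class $c \geq 1$ and lower central series
$G = \gamma_1 \supseteq \gamma_2 \supseteq \cdots$.  Form the associated Lie ring
$L = \bigoplus_j \gamma_j / \gamma_{j+1}$; see \cite[Ch.~6]{Khu98}.  The given
automorphism induces an automorphism $\varphi$ of $L$.  Evaluating the word $w$
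in the abelian group $\gamma_j / \gamma_{j+1}$ shows that $f(\varphi) = 0$.

Some left-normed bracket of $c$ elements of $\gamma_1/\gamma_2$ is a non-zero
element of the last summand $\gamma_c$.  This summand is a subgroup of $G$, so by
hypothesis no power of $N$ annihilates the bracket.  Lemma \ref{lem:torsion}
gives $c \leq C(d)$, and Theorem \ref{thm:upper} is proved.


\section{The class $C(d)$ is attained}

It remains to prove Theorem \ref{thm:lower}, which we do by extending Example
\ref{exa:typea} to the other root systems.  Fix $d \geq 240$.  If $C(d) = 29$,
let $\Phi$ be $E_8$, which has $240$ roots.  Otherwise let $\Phi$ be $D_r$ with
$r = r(d)$, which has $2r(r-1)$ roots.  In either case,
\[
|\Phi| \leq d \quad \mbox{and} \quad h - 1 = C(d).
\]
Let $Q$ be the root lattice and $W$ the Weyl group.  Recall that $W$ is
transitive on $\Phi$.

We first construct the polynomial.  By Chevalley's theorem, the invariants of $W$
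on $Q \otimes \Q$ form a polynomial ring \cite[Ch.~V, \S 5]{Bou02}.  Hilbert's
irreducibility theorem then provides a Galois extension $K$ of $\Q$ with group
$W$; see \cite[Ch.~3]{Ser08}.  Infinitely many rational primes split completely
in $K$.  Choose one of them, and a prime ideal $\mathfrak{l}$ above it, so that
the ideals $\sigma\mathfrak{l}$ with $\sigma \in W$ are distinct.  Choose
$\pi \in K^\times$ with valuation $1$ at $\mathfrak{l}$ and valuation $0$ at the
other ideals $\sigma\mathfrak{l}$.  Fix a root $\beta_0$, and define a
homomorphism $\chi : Q \to K^\times$ by
\[
\chi(x) = \prod_{\sigma \in W} \sigma(\pi)^{\ip{x}{\sigma\beta_0}}.
\]
Reindexing the product shows that $\tau(\chi(x)) = \chi(\tau x)$ for
$\tau \in W$.  The valuation of $\chi(x)$ at $\sigma\mathfrak{l}$ is
$\ip{x}{\sigma\beta_0}$, and the roots $\sigma\beta_0$ span $Q$, so $\chi$ is
injective.

Thus $\chi(\Phi)$ is a single Galois orbit with $|\Phi|$ elements.  Let
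$f = \sum_i c_i x^i$ be an irreducible polynomial in $\Z[x]$ with these roots.
Since $\chi(Q)$ is torsion-free, $f$ is non-cyclotomic, and no quotient of two
distinct roots of $f$ is a root of unity.  The latter shows that $f$ is not a
polynomial in $x^k$ for any $k \geq 2$.

Now let $\mathfrak{n}$ be the Lie ring spanned by the elements $E_\beta$ of a
Chevalley basis, with $\beta$ running over the positive roots.  We have
$[E_\beta, E_{\beta'}] = \pm E_{\beta+\beta'}$ if $\beta + \beta'$ is a root, and
the bracket is zero otherwise.  The highest root has height $h-1$, and is reached
from a simple root through a chain of roots by adding one simple root at a time.
Hence $\mathfrak{n} \otimes F$ has class $h-1$ for every field $F$.  After
embedding $K$ in $\C$, the map
\[
\varphi(E_\beta) = \chi(\beta) E_\beta
\]
is an automorphism of $\mathfrak{n} \otimes \C$ with $f(\varphi) = 0$.  This
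proves part (i).

For part (ii), let $p > h$ split completely in $K$, and let $\mathfrak{p}$ be a
prime ideal above $p$.  For all but finitely many such $p$, the elements
$\chi(\beta)$ and $\chi(\beta) - 1$ with $\beta \in \Phi$ are units at
$\mathfrak{p}$.  Reducing modulo $\mathfrak{p}$, we get a fixed-point-free
automorphism $\alpha$ of $\mathfrak{n} \otimes \F_p$ with $f(\alpha) = 0$.

We pass to groups by the Lazard correspondence \cite[Ch.~10]{Khu98}.  It
identifies nilpotent Lie algebras over $\F_p$ of class less than $p$ with groups
of exponent dividing $p$ and class less than $p$.  It preserves the underlying
sets, the homomorphisms and the class, and in the abelian case the sum and the
product coincide.  In this way $\mathfrak{n} \otimes \F_p$ becomes a finite
$p$-group $G$ of class $h-1$, on which $\alpha$ is a fixed-point-free
automorphism.

To see that $f$ is an identity of $\alpha$, let $P$ be the relatively free group
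of exponent $p$ and class $h-1$ on generators $y_0, \ldots, y_{|\Phi|}$.  Regard
$P$ as a Lie algebra, and let $w$ be a group word representing its element
$\sum_i c_i y_i$.  Passing to the abelianization of $P$, we see that the exponent
sum of $y_i$ in $w$ is congruent to $c_i$ modulo $p$.  Multiplying $w$ by powers
of the $y_i^p$, we can make it equal to $c_i$.  For any $g \in G$, the
homomorphism $P \to G$ that sends $y_i$ to $\alpha^i(g)$ is also a homomorphism
of Lie algebras.  Therefore
\[
w(g, \alpha(g), \alpha^2(g), \ldots) = \sum_i c_i\, \alpha^i(g)
= f(\alpha)(g) = 0,
\]
and $0$ is the identity element of $G$.  This completes the proof of Theorem
\ref{thm:lower}.


\end{document}
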